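\documentclass[12pt,leqno]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,theorem}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\operatorname{\mathbb{E}}}
\newcommand{\PP}{\operatorname{\mathbb{P}}}
\newcommand{\var}{\operatorname{Var}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\bone}{\boldsymbol{1}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\tB}{\widetilde{B}}
\newcommand{\tbeta}{\widetilde{\beta}}
\newcommand{\oC}{\overline{C}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
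\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\proofend}{\hfill\mbox{$\Box$}}

\numberwithin{equation}{section}
\theoremstyle{change} \theorembodyfont{\em}
\newtheorem{Lem}{Lemma.}[section]
\newtheorem{Thm}[Lem]{Theorem.}
\newtheorem{Pro}[Lem]{Proposition.}
\newtheorem{Cor}[Lem]{Corollary.}
\newtheorem{Def}[Lem]{Definition.}
\theorembodyfont{\rm}
\newtheorem{Rem}[Lem]{Remark.}
\newtheorem{Ex}[Lem]{Example.}

\begin{document}

\begin{center}
{\bfseries\Large Identifiability of critical and subcritical multi-type\\[1mm]
continuous state branching processes with immigration\\[2mm]
from their total mass}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The law of the total mass is shown to determine a multi-type continuous state and continuous time branching process with immigration, provided that the process is not supercritical and its types have infinite variation. More precisely, two such processes, with arbitrary numbers of types, jump measures and initial distributions, have total mass processes of the same law if and only if they become the same process after merging types. The result extends to other linear observations, and, for asymptotically stable branching mechanisms, it has a counterpart for observations at integer times. It fails for supercritical processes.
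\end{abstract}

\section{Introduction}

Limit theorems for critical branching processes with immigration owe much of their development to statistics. In the multi-type case the resulting theory usually presupposes that the number of types is known and that each type is recorded separately.

For a single-type continuous state and continuous time branching process with immigration (CBI process), Huang et al.~\cite{HuaMaZhu} studied least squares estimators based on observations at integer times. For a critical, irreducible multi-type CBI process $X$ with finite fourth moments, Barczy and Pap \cite[Theorem 4.1]{BarPap} proved that $(n^{-1}X_{\lfloor nt\rfloor})_{t\geq0}$ converges to a squared Bessel process on the Perron ray. They intended this as a tool for estimation, and Barczy et al.~\cite{BarKorPap} carried out the programme for a fully observed symmetric two-type process. In this limit the total mass depends on two numbers only, and no trace of the types is left in it. One is led to ask how much the total mass knows about the types before the limit is taken.

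For functions of finite Markov chains, the corresponding question goes back to Blackwell and Koopmans \cite{BlaKoo}. There the hidden chain is in general not identifiable; see Larget \cite{Lar} for a description of the equivalence classes.

For partially observed branching processes, particular families have been investigated. Lar\'edo et al.~\cite{LarDavGar} found the identifiable parameters of a Poissonian five-type model with two hidden types. Chen and Hyrien \cite{CheHyr} described classes of age-dependent processes with the same population size distribution. Recently, Baldassarri et al.~\cite{BalManWan} proved that the three parameters of a Poissonian juvenile--adult model with immigration are determined by the total counts, and discussed extensions to more age groups. Dragomir et al.~\cite{DraAllRho} treated multi-type pure birth processes for which the family tree is observed.

For affine models in finance, Collin-Dufresne et al.~\cite{ColGolJon} obtained identifiable representations using the yield curve and its quadratic covariations. Belomestny \cite{Bel} estimated the L\'evy density of a partially observed affine process, assuming for the sake of identifiability that the hidden non-negative components do not jump.

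Our Theorem \ref{main} answers the question for all critical and subcritical multi-type CBI processes whose types have infinite variation. Apart from the obvious possibility of merging types, nothing is lost. The law of the total mass determines the number of types, the diffusion and drift parameters, the multivariate branching and immigration jump measures, and the initial distribution. In particular, it determines how the jumps are divided among the types, although this division is never observed. No parametric form, genericity, irreducibility or extra moment condition is assumed.

Here is an outline of the paper. Section \ref{section_CBI} collects the facts on CBI processes that we use. In Section \ref{section_merging} we define observed models and the merging of types. Section \ref{section_results} contains Theorem \ref{main} and its counterpart for observations at integer times, Theorem \ref{main_discrete}. We also show that a single trajectory suffices in the subcritical case, and in the critical case when the squared Bessel limit of \cite{BarPap} has dimension less than $2$; see Corollary \ref{Cor_path}. The examples of Section \ref{section_examples} show that criticality is a true boundary for Theorem \ref{main}, that infinite variation cannot be dropped, and that, for integer times, the bound $2$ cannot be increased.

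Sections \ref{Proof_main} and \ref{Proof_discrete} contain the proofs. We view the Laplace functional of the observation as the output of a control system, namely the generalized Riccati equation with additive impulses. Realization theory, see Sussmann \cite{Sus}, identifies analytic control systems only up to a nonlinear change of variables, and only on the reachable states. Our task is to show that the reachable states fill a \emph{linear} space, in the sense of analytic continuation. The link between invariant subspaces of a Riccati field and Markovian projections appears, for diffusions, in Filipovi\'c et al.~\cite[Theorem 3.1]{FilLarSta}. In Section \ref{Proof_main} we create new control directions by means of large impulses, an idea taken from polynomial control theory, see Jurdjevic and Kupka \cite{JurKup}. The main points are that small jumps of infinite variation generate a quadratic vector field even when there is no diffusion part, and that unobserved types are reached through imaginary translations. At integer times the Riccati field is not available, and in Section \ref{Proof_discrete} we prove instead that a certain manifold has vanishing second fundamental form.

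Appendix \ref{App_flow} lists elementary properties of branching mechanisms. Appendix \ref{App_infinity} describes the Riccati flow started near infinity, and Appendix \ref{App_return} deals with returns to the origin.

\section{Multi-type CBI processes}\label{section_CBI}

We write $\ZZ_+$, $\NN$, $\RR_+$ and $\RR_{++}$ for the non-negative integers, the positive integers, the non-negative reals and the positive reals. The standard basis vectors are $e_1,e_2,\ldots$, and $\bone$ is the vector of ones. For $z\in\RR_+^d$ let $|z|:=z_1+\cdots+z_d$. The form $\la\lambda,z\ra:=\sum_i\lambda_iz_i$ is bilinear also for complex vectors, and $\|\cdot\|$ is the Euclidean or the operator norm. Products, quotients and inequalities of vectors are understood coordinatewise. We denote by $\partial_w$ the derivative in the direction $w$, and by $s(B)$ the largest real part of an eigenvalue of a matrix $B$.

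\begin{Def}
Parameters $(d,c,\beta,B,\nu,\mu)$ are admissible if $d\in\NN$, $c,\beta\in\RR_+^d$, the matrix $B=(b_{i,j})\in\RR^{d\times d}$ has non-negative off-diagonal entries, and $\nu,\mu_1,\ldots,\mu_d$ are Borel measures on $\RR_+^d\setminus\{0\}$ with
\[
\int(1\land|z|)\,\nu(\dd z)<\infty,\qquad
\int\Bigl(|z|\land|z|^2+\sum_{j\ne i}z_j\Bigr)\mu_i(\dd z)<\infty .
\]
The associated branching mechanism $\varphi=(\varphi_1,\ldots,\varphi_d)$ and immigration mechanism $\psi$ are
\begin{align*}
\varphi_i(\lambda)&:=c_i\lambda_i^2-\la Be_i,\lambda\ra+\int\bigl(\ee^{-\la\lambda,z\ra}-1+\lambda_i(1\land z_i)\bigr)\,\mu_i(\dd z),\\
\psi(\lambda)&:=\la\beta,\lambda\ra+\int\bigl(1-\ee^{-\la\lambda,z\ra}\bigr)\,\nu(\dd z).
\end{align*}
\end{Def}

The next result is contained in Duffie et al.~\cite[Theorem 2.7]{DufFilSch}; see also Barczy et al.~\cite[Section 2]{BarLiPap2}.

\begin{Thm}
For admissible parameters and $\lambda\in\RR_+^d$, the equation $\partial_tV_t(\lambda)=-\varphi(V_t(\lambda))$, $V_0(\lambda)=\lambda$, has a unique $\RR_+^d$-valued solution on $\RR_+$. There is a conservative Feller process $(X_t)_{t\in\RR_+}$ on $\RR_+^d$, called a multi-type CBI process, such that
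\begin{equation}\label{Laplace}
\EE_x\ee^{-\la\lambda,X_t\ra}=\ee^{-\la x,V_t(\lambda)\ra-\Psi_t(\lambda)},\qquad
\Psi_t(\lambda):=\int_0^t\psi(V_s(\lambda))\,\dd s .
\end{equation}
\end{Thm}

By \eqref{Laplace} with $\psi=0$, each $V_t$ is continuous and non-decreasing on $\RR_+^d$. Let $\tB$ be the matrix with entries $b_{i,j}+\int(z_i-\delta_{i,j})^+\mu_j(\dd z)$. Then
\begin{equation}\label{phi_tilde}
\varphi_i(\lambda)=c_i\lambda_i^2-(\tB^\top\lambda)_i+\int\bigl(\ee^{-\la\lambda,z\ra}-1+\la\lambda,z\ra\bigr)\,\mu_i(\dd z),
\end{equation}
and the derivative of $V_t$ at $0$ is $\ee^{t\tB^\top}$. If $\tbeta:=\beta+\int z\,\nu(\dd z)$ is finite, then, by \cite[Lemma 3.4]{BarLiPap2},
\begin{equation}\label{mean}
\EE_xX_t=\ee^{t\tB}x+\int_0^t\ee^{s\tB}\tbeta\,\dd s .
\end{equation}
As in \cite{BarPap}, $X$ is called irreducible if $\tB$ is irreducible. Irreducible or not, we call $X$ subcritical, critical or supercritical according as $s(\tB)$ is negative, zero or positive.

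\section{Observed models and merging of types}\label{section_merging}

\begin{Def}\label{Def_regular}
A model is a pair $(X,A)$, where $X$ is a $d$-type CBI process with an arbitrary initial distribution and $A\in\RR_+^{m\times d}$. Its observation is $Y_t:=AX_t$, and type $i$ is called observed if $Ae_i\ne0$. The model is regular if
\begin{enumerate}
\item[\textup{(R1)}] $s(\tB)\leq0$;
\item[\textup{(R2)}] each type $i$ has infinite variation, that is, $c_i>0$ or $\int(1\land z_i)\,\mu_i(\dd z)=\infty$;
\item[\textup{(R3)}] for each unobserved type $i$ there are distinct types $i=i_0,i_1,\ldots,i_k$ such that $i_k$ is observed and $b_{i_{\ell+1},i_\ell}>0$ for $0\leq\ell<k$;
\item[\textup{(R4)}] for each type $i$ there is $t\in\RR_+$ with $\PP(X_{t,i}>0)>0$.
\end{enumerate}
\end{Def}

\begin{Rem}\label{Rem_regular}
The total mass $|X_t|$ corresponds to $A=\bone^\top$, and then (R3) is void. Condition (R3) also holds if $B$ is irreducible and $A\ne0$. Condition (R4) only excludes types that never occur. It holds if $X$ is irreducible and $\psi\ne0$, since then $V_t(e_i)\in\RR_{++}^d$ for $t>0$, and so $\Psi_1(e_i)>0$.
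\proofend
\end{Rem}

From now on $\TT$ stands for $\RR_+$ or $\ZZ_+$. The following notion is the analogue of lumpability of Markov chains.

\begin{Def}
A $\TT$-merging of a model $(X,A)$ is a matrix $\Lambda\in\RR_+^{r\times d}$, with no zero row and exactly one non-zero entry in each column, such that $A=\widehat A\Lambda$ for some matrix $\widehat A$ and, for every $t\in\TT$, the law of $\Lambda X_t$ given $X_0=x$ depends only on $\Lambda x$. The model is $\TT$-reduced if all its $\TT$-mergings have $r=d$.

Models $(X,A)$ and $(X',A')$ have a common $\TT$-merging if they have $\TT$-mergings $\Lambda$ and $\Lambda'$, with the same $r$ and $\widehat A$, such that the Markov processes $(\Lambda X_t)_{t\in\TT}$ and $(\Lambda'X'_t)_{t\in\TT}$ on $\RR_+^r$ have the same initial distribution and the same transition kernels. They are isomorphic if this holds with $\TT=\RR_+$ and $r=d=d'$.
\end{Def}

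Thus isomorphic models differ only in the labels of the types and in the units in which the types are measured. If $A=A'=\bone^\top$, they differ only in the labels.

\begin{Lem}\label{Lem_merging}
If $\Lambda$ is an $\RR_+$-merging of a regular model $(X,A)$, then $(\Lambda X,\widehat A)$ is a regular model. Hence every regular model can be merged into a regular $\RR_+$-reduced one.
\end{Lem}

\noindent\textbf{Proof.}
By \eqref{Laplace}, $V_t$ maps $\Lambda^\top\RR_+^r$ into itself. Differentiation at $t=0$ gives $\varphi(\Lambda^\top\lambda)=\Lambda^\top\widehat\varphi(\lambda)$ for some $\widehat\varphi$. Let $w_i$ be the non-zero entry of the $i$-th column of $\Lambda$, and let $[i]$ be its row. Then $\widehat\varphi_{[i]}(\lambda)=\varphi_i(\Lambda^\top\lambda)/w_i$. So $\widehat\varphi$ is a branching mechanism in which $\widehat c_{[i]}=w_ic_i$, the measure $\widehat\mu_{[i]}$ is the image of $\mu_i/w_i$ under $\Lambda$, and $\widehat b_{k,[i]}=\sum_{j:[j]=k}w_jb_{j,i}/w_i$ for $k\ne[i]$. The process $\Lambda X$ is a CBI process with mechanisms $\widehat\varphi$ and $\psi(\Lambda^\top\cdot)$, and it inherits (R2)--(R4). It inherits (R1) because $-D\widehat\varphi(0)$ is similar to the restriction of $\tB^\top$ to $\Lambda^\top\RR^r$. For the last claim, take a merging with the smallest $r$.
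\proofend

\begin{Rem}\label{Rem_reduced}
Let $A=\bone^\top$. If a $\TT$-merging puts types $i$ and $j$ in the same row, then they have the same weight, and $V_{t,i}(\theta\bone)=V_{t,j}(\theta\bone)$ for all $\theta\in\RR_+$ and $t\in\TT$. Hence the model is $\RR_+$-reduced as soon as the functions $\theta\mapsto\varphi_i(\theta\bone)$ are pairwise distinct, for instance if $\tB$ has distinct column sums. It is $\ZZ_+$-reduced as soon as $\ee^{\tB}$ has distinct column sums.
\proofend
\end{Rem}

\section{Identifiability results}\label{section_results}

\begin{Thm}\label{main}
Let $(X,A)$ and $(X',A')$ be regular models, with possibly different numbers of types. Then $(AX_t)_{t\in\RR_+}$ and $(A'X'_t)_{t\in\RR_+}$ have the same law if and only if the models have a common $\RR_+$-merging.

In particular, regular $\RR_+$-reduced models whose observations have the same law are isomorphic. In this class the law of $(|X_t|)_{t\in\RR_+}$ determines $(d,c,\beta,B,\nu,\mu)$ and the law of $X_0$ up to a permutation of the types.
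\end{Thm}

For $\alpha\in(1,2]$, we call $\varphi$ asymptotically $\alpha$-stable if
\begin{equation}\label{stable}
\kappa_i:=\lim_{x\to\infty}x^{-\alpha}\varphi_i(xe_i)\in\RR_{++},\qquad i\in\{1,\ldots,d\}.
\end{equation}
For $\alpha=2$ this just means $c\in\RR_{++}^d$, with no restriction on the jumps.

\begin{Thm}\label{main_discrete}
Let $\alpha\in(1,2]$, and let $(X,A)$ and $(X',A')$ be regular models with asymptotically $\alpha$-stable branching mechanisms. Suppose that $A$ and $A'$ have no zero column, as is the case for the total mass.
\begin{enumerate}
\item[\textup{(i)}] The sequences $(AX_k)_{k\in\ZZ_+}$ and $(A'X'_k)_{k\in\ZZ_+}$ have the same law if and only if the models have a common $\ZZ_+$-merging.
\item[\textup{(ii)}] Suppose also that $\tB$ and $\tB'$ have real eigenvalues and that, for some $\varepsilon>0$, all jump measures of both models integrate $\ee^{\varepsilon|z|}$ over $\{|z|\geq1\}$. Then the two sequences have the same law if and only if the models have a common $\RR_+$-merging.
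\end{enumerate}
\end{Thm}

\begin{Rem}
By Lemma \ref{Lem_merging} and Theorem \ref{main}, among the regular models with a given law of observation there is, up to isomorphism, exactly one with the fewest types, and all the others merge into it. Part (i) of Theorem \ref{main_discrete} says that, for $\ZZ_+$-reduced models, the law of the scalar sequence $(|X_k|)_{k\in\ZZ_+}$ determines $d$ and, up to labels, the whole transition kernel of $(X_k)_{k\in\ZZ_+}$. The assumption on the eigenvalues in (ii) excludes aliasing. It is automatic for two types.
\proofend
\end{Rem}

We turn to what can be learnt from one trajectory. If $X$ is irreducible and critical, let $u,v\in\RR_{++}^d$ satisfy $\tB u=0$, $\tB^\top v=0$ and $|u|=\la u,v\ra=1$. When the jump measures have finite second moments and (R2) holds, put
\[
C_k:=2c_ke_ke_k^\top+\int zz^\top\mu_k(\dd z),\qquad
\oC:=\sum_{k=1}^du_kC_k,\qquad
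\delta:=\frac{4\la v,\tbeta\ra}{\la\oC v,v\ra}.
\]
The number $\delta$ is the dimension of the squared Bessel limit in \cite{BarPap}. Consider the conditions
\begin{enumerate}
\item[(a)] $X$ is subcritical and $\int|z|\,\nu(\dd z)<\infty$;
\item[(b)] $X$ is critical, $\nu,\mu_1,\ldots,\mu_d$ integrate $|z|^4$, and $\delta<2$.
\end{enumerate}

\begin{Cor}\label{Cor_path}
Let $X$ and $X'$ be irreducible CBI processes with non-zero immigration and arbitrary initial distributions. Suppose that each satisfies \textup{(R2)} and one of \textup{(a)} and \textup{(b)}, and is $\RR_+$-reduced for the total mass. Then either their parameters agree up to a permutation of the types, or the laws of $(|X_t|)_{t\in\RR_+}$ and $(|X'_t|)_{t\in\RR_+}$ are mutually singular. Under the assumptions of Theorem \ref{main_discrete} \textup{(ii)}, the same holds for $(|X_k|)_{k\in\ZZ_+}$ and $(|X'_k|)_{k\in\ZZ_+}$.
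\end{Cor}

\noindent\textbf{Proof.}
Put $\tau_0:=0$ and $\tau_j:=\min\{k\in\NN:k\geq\tau_{j-1}+j,\ |X_k|\leq1/j\}$. These stopping times of the natural filtration $(\cF_t)$ of $X$ are finite by Proposition \ref{Pro_return}. For finitely many $t_\ell\in\TT$ and $\theta_\ell\in\RR_+$, let $G_j:=\exp(-\sum_\ell\theta_\ell|X_{\tau_j+t_\ell}|)$. By \eqref{Laplace}, the function $g(x):=\EE_xG_0$ is continuous, so $\EE(G_j\,|\,\cF_{\tau_j})=g(X_{\tau_j})\to g(0)$. For large $j$ the variable $G_j$ is $\cF_{\tau_{j+1}}$-measurable. The strong law for bounded martingale differences gives
\[
\frac1N\sum_{j=1}^NG_j\to g(0)\qquad\text{almost surely.}
\]
The left-hand side is a function of the observed trajectory which does not involve the parameters. Hence, unless the two laws are singular, the two total mass processes started from $0$ have the same law on $\TT$. By Remark \ref{Rem_regular} the models started from $0$ are regular, and Theorem \ref{main} or Theorem \ref{main_discrete} (ii) applies.
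\proofend

\section{Examples}\label{section_examples}

Throughout this section $A=\bone^\top$.

\begin{Ex}
Let $c=0$ and $\alpha\in(1,2)$. Let $\mu_i$ be the sum of the measure $x^{-1-\alpha}\dd x$ on the $i$-th axis and an arbitrary finite measure $m_i$ on $\RR_+^d\setminus\{0\}$ with finite mean. Then (R2) and \eqref{stable} hold. Take, for instance, $d=2$, $\psi\ne0$ and
\[
\tB=\gamma\begin{bmatrix}-1&1\\1&-1\end{bmatrix},\qquad\gamma>0,
\]
which is the critical matrix of \cite[Example 5.1]{BarPap}. Both types yield the same expected total mass. If $m_1$ and $m_2$ have the same image under $z\mapsto|z|$, then $\varphi_1(\theta\bone)=\varphi_2(\theta\bone)$, and the total mass is a single-type CBI process. In every other case the model is $\RR_+$-reduced. The law of the total mass then determines $\gamma$, $\beta$ and the bivariate measures $m_1$, $m_2$, $\nu$, up to an exchange of the two types.
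\end{Ex}

The next example shows that Theorem \ref{main} is false without (R1).

\begin{Ex}\label{Ex_super}
Let $d=4$, with indices taken modulo $4$, and put
\[
(Gy)_i:=2y_{i+1}+y_{i+2}-3y_i,\qquad
y^*:=\bigl(-1+\sqrt2,\,-3+\sqrt2,\,-1-\sqrt2,\,-3-\sqrt2\bigr)^\top .
\]
Then $Gy^*-(y^*)^2=-7\cdot\bone$. The branching mechanism $\varphi(\lambda):=\lambda^2-G\lambda+2y^*\lambda$ is irreducible and satisfies (R2). It is supercritical, since $b_{4,4}=3+2\sqrt2>0$. The vector $y=V_t(\lambda)+y^*$ solves $\dot y=Gy-y^2+7\cdot\bone$. In the variables
\[
x_1:=y_1-y_3,\qquad x_2:=y_2-y_4,\qquad x_3:=y_1-y_2+y_3-y_4,\qquad h:=4+\tfrac12\la\bone,y\ra
\]
this gives
\[
\dot x_1=2x_2-\bigl(h+\tfrac12x_3\bigr)x_1,\qquad
\dot x_2=-2x_1-\bigl(h-\tfrac12x_3\bigr)x_2,\qquad
\dot x_3=-hx_3-\tfrac12(x_1^2-x_2^2).
\]
Hence $q(y):=x_3^2-x_1^2-x_2^2$ satisfies $\dot q=-2hq$. Also $q(y^*)=0$ and $q(y+\theta\bone)=q(y)$. So the non-zero polynomial $P(\lambda):=q(\lambda+y^*)$ vanishes at every point that can be reached from $0$ by the maps $V_t$ and by adding non-negative multiples of $\bone$. By \eqref{Laplace} and the Markov property, the law of the total mass involves $\psi$ only at such points.

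Take a smooth function $\rho\ne0$ with compact support in $\RR_{++}^4$ and Laplace transform $\widehat\rho$. Let $\nu$ and $\nu'$ be the positive and negative parts of the measure $(P(\partial)\rho)(z)\,\dd z$, and let $\beta=\beta'=0$. Since $P(0)=0$, we get $\psi-\psi'=-P\widehat\rho$, and both $\nu$ and $\nu'$ are non-zero. Started from $0$, the two processes have total masses of the same law, although $\nu$ and $\nu'$ are mutually singular. The functions $\varphi_i(\theta\bone)=\theta^2+2y_i^*\theta$ are distinct. Hence both models are $\RR_+$-reduced, and no permutation of the types transforms one into the other.
\end{Ex}

Nor can (R2) be omitted.

\begin{Ex}
Let $d=2$, $c=\beta=0$, $\mu_1=\mu_2=0$ and $X_0=0$ in both models, and let
\[
B=\begin{bmatrix}-1&0\\0&-2\end{bmatrix},\quad\nu=\delta_{(1,1)},\qquad
B'=\begin{bmatrix}-1&1/2\\0&-2\end{bmatrix},\quad\nu'=\delta_{(0,2)}.
\]
These models are subcritical, $\RR_+$-reduced and not isomorphic. In both, the total mass is the shot noise of a unit rate Poisson process with response function $\ee^{-t}+\ee^{-2t}$.
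\end{Ex}

Finally, the integer time statement of Corollary \ref{Cor_path} fails for every $\delta>2$. For Galton--Watson processes, obstructions of this kind were found by Lockhart \cite{Loc} and Winnicki \cite{Win}, and we adapt their idea.

\begin{Ex}
Let $d=1$, $\varphi(\lambda)=\lambda^2$ and $\beta>1$. Let $\nu\ne\nu'$ be finite measures with compact support and with the same first and second moments. Here $\delta=2\tbeta$ can be any number larger than $2$. Given $X_0=x$, the variable $X_1$ is the sum of a gamma variable of shape $N+\beta$, where $N$ is Poisson with mean $x$, and an independent variable which accounts for the jumps. The latter has a finite third moment, and its mean and variance are the same in both models.

The third derivative of the gamma density of shape $k$ has $L^1$-norm $O(k^{-3/2})$. By Taylor's formula, the two transition laws from $x$ are therefore within total variation distance $C(1+x)^{-3/2}$. So the distance between the laws of the two sequences started from $x$ is at most $C\sum_{k\geq0}\EE_x(1+X_k)^{-3/2}$. Each term tends to $0$ as $x\to\infty$. Moreover, $X_k/k$ stochastically dominates a gamma variable of shape $\beta$, so the $k$-th term is $O(k^{-p})$ uniformly in $x$, for $1<p<\beta\land\frac32$. For large $x$ the distance is less than $1$, and the laws are not singular.
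\end{Ex}

\section{Proof of Theorem \ref{main}}\label{Proof_main}

A common merging clearly implies equality in law, so in both theorems only the converse needs proof. We begin with a reduction that serves both of them.

Put $n:=d+d'$ and $\Omega:=\RR_{++}^n$. In this section and the next one, $\varphi$ denotes the $n$-type branching mechanism of the pair $(X,X')$ with independent components, and $V_t$, $c$, $B$, $\tB$, $\mu_i$ refer to this pair. Conditions (R1)--(R3) hold for it with the observation matrix $[A\ A']$. Let $\cC\subset\RR_+^n$ be the cone generated by the rows of this matrix. Let $L$ and $L'$ be the Laplace transforms of $X_0$ and $X_0'$. We regard $L,\psi$ as functions of the first $d$ coordinates of $\lambda\in\RR_+^n$, and $L',\psi'$ as functions of the last $d'$ coordinates. Set
\[
\chi:=\psi-\psi',\qquad\Xi_t(\lambda):=\int_0^t\chi(V_s(\lambda))\,\dd s .
\]
Call $(\gamma,\lambda)\in\RR\times\RR_+^n$ \emph{reachable} if it is obtained from $(0,0)$ by finitely many moves of the form
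\[
(\gamma,\lambda)\mapsto(\gamma,\lambda+a),\quad a\in\cC,\qquad\quad
(\gamma,\lambda)\mapsto(\gamma+\Xi_t(\lambda),V_t(\lambda)),\quad t\in\TT .
\]
Compute the joint Laplace transforms of the observations backwards in time, using \eqref{Laplace} and the Markov property. This shows that the observations have the same law on $\TT$ if and only if
\begin{equation}\label{output}
\ee^{-\gamma}L(\lambda)=L'(\lambda)\qquad\text{for all reachable }(\gamma,\lambda).
\end{equation}
From \eqref{output} we shall obtain a linear subspace $W\subset\RR^n$ with the following properties:
\begin{enumerate}
\item[(W1)] $\cC\subset W$, and $W$ has a basis of non-negative vectors whose supports partition $\{1,\ldots,n\}$;
\item[(W2)] $V_t(\lambda)\in W$, $\Xi_t(\lambda)=0$ and $L(\lambda)=L'(\lambda)$ for all $\lambda\in W\cap\Omega$ and $t\in\TT$.
\end{enumerate}
This suffices. Indeed, arrange the basis vectors as the rows of an $r\times n$ matrix $[\Lambda\ \Lambda']$. By (W1), $A=\widehat A\Lambda$ and $A'=\widehat A\Lambda'$ for some $\widehat A$. By (W2) and \eqref{Laplace}, the law of $\Lambda X_t$ given $X_0=x$ and that of $\Lambda'X'_t$ given $X'_0=x'$ depend only on $\Lambda x$ and $\Lambda'x'$, and they agree when $\Lambda x=\Lambda'x'$. Likewise, $\Lambda X_t$ and $\Lambda'X'_t$ have the same unconditional law for every $t\in\TT$.

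It remains to exclude zero rows. If a row of $\Lambda'$ vanished, then some coordinate of $X$ would vanish almost surely at all $t\in\TT$. But $V_{s,i}(e_i)>0$ by Lemma \ref{Lem_flow} (i), so $\PP(X_{t,i}>0)>0$ implies $\PP(X_{t+s,i}>0)>0$ for all $s\geq0$. This contradicts (R4). The same argument applies to $\Lambda$, and we have a common $\TT$-merging.

To verify (W1) we shall use the elementary fact that a subalgebra of $\RR^n$ containing a strictly positive vector consists of all vectors that are constant on the blocks of some partition of $\{1,\ldots,n\}$.

\medskip
For the rest of the section let $\TT=\RR_+$, and assume \eqref{output}. The functions $\varphi$, $\chi$, $L$ and $L'$ are holomorphic on $H:=\{\lambda\in\CC^n:\Re\lambda\in\Omega\}$. Let $R$ be the set of reachable points with $\lambda\in\Omega$. By (R3) and Lemma \ref{Lem_flow} (i), $R$ is non-empty and invariant under the moves. Let $I$ be the set of holomorphic functions on $\CC\times H$ that vanish on $R$, and let $Z\subset\CC\times H$ be their common zero set.

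By a \emph{field} we mean a holomorphic map $\xi=(\xi_0,\xi_1,\ldots,\xi_n):H\to\CC^{n+1}$. It acts on functions of $(\gamma,\lambda)$ by $\xi f:=\xi_0\partial_\gamma f+\sum_{i=1}^n\xi_i\partial_if$. Define
\[
\fg:=\{\xi:\xi f\in I\text{ for all }f\in I\},\qquad
W:=\{w\in\RR^n:\text{the constant field }(0,w)\text{ is in }\fg\}.
\]
Then $\fg$ is a complex Lie algebra, closed under locally uniform limits. Taking brackets, we get $\partial_w\xi\in\fg$ for $w\in W$ and $\xi\in\fg$. Since $R$ is real, $\fg$ is invariant under $\xi\mapsto\overline{\xi(\overline{\,\cdot\,})}$. So we may take real or imaginary parts of the coefficients of a polynomial field in $\fg$. Differentiation along the moves shows that $\cC\subset W$ and
\[
\Phi:=(-\chi,\varphi)\in\fg .
\]

Let $\zeta(t)$, with $t$ in a real interval, be an integral curve of some $\xi\in\fg$ in $\CC\times H$. For $f\in I$, the function $f(\zeta(t))$ is analytic, and its derivatives are $(\xi^kf)(\zeta(t))$, where $\xi^kf\in I$. Hence
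\begin{equation}\label{curves}
\text{an integral curve of a field in $\fg$ which meets $Z$ lies in $Z$.}
\end{equation}
Call a map $F(\gamma,\lambda)=(\gamma+\gamma^0,s\lambda+\lambda^0)$, with $s>0$, a \emph{symmetry} if it maps $\CC\times H$ into itself and $F(\zeta)\in Z$ is equivalent to $\zeta\in Z$. For such a map,
\begin{equation}\label{pullback}
F^*\xi:=(DF)^{-1}\xi(s\,\cdot+\lambda^0)\in\fg\qquad\text{whenever }\xi\in\fg .
\end{equation}
Indeed, $F$ maps integral curves of $F^*\xi$ to those of $\xi$. So the integral curves of $F^*\xi$ starting in $Z$ stay in $Z$, and $(F^*\xi)f=0$ on $Z\supset R$ for $f\in I$. By \eqref{curves}, the translations by $(0,a)$ with $a\in W\cap\RR_+^n$ and by $(0,\ii w)$ with $w\in W$ are symmetries.

The following lemma allows us to discard error terms that are merely bounded.

\begin{Lem}\label{Lem_bounded}
Let $\cP$ be a finite-dimensional complex space of polynomial fields. Suppose that $p_N+r_N\in\fg$, where $p_N\in\cP$ and the fields $r_N$ are bounded on compact subsets of $H$, uniformly in $N$. Then $\dist(p_N,\cP\cap\fg)$ is bounded.
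\end{Lem}

\noindent\textbf{Proof.}
Fix an inner product on $\cP$. After subtracting elements of $\cP\cap\fg$, we may assume that $p_N$ is orthogonal to $\cP\cap\fg$. If $\|p_N\|$ were unbounded, a subsequence of $(p_N+r_N)/\|p_N\|$ would converge locally uniformly to a unit vector of $\cP\cap\fg$ orthogonal to $\cP\cap\fg$.
\proofend

\begin{Lem}\label{Lem_imaginary}
Let $w\in\RR_+^n$ and $w_0\in\RR$. If the translation by $\ii(w_0,w)$ is a symmetry, then $W$ contains a non-negative vector with the same support as $w$.
\end{Lem}

\noindent\textbf{Proof.}
By \eqref{pullback}, for each $N\in\NN$ the algebra $\fg$ contains
\[
\frac{\Phi(\lambda+\ii Nw)-\Phi(\lambda)}{\ii N}=\int_0^1\partial_w\Phi(\lambda+\ii sNw)\,\dd s .
\]
By Lemma \ref{Lem_derivatives} (i), this field differs by a locally bounded term, uniformly in $N$, from the constant field $(0,wh_N)$, where
\begin{align*}
h_{N,i}&:=\int_0^1\partial_i\varphi_i(\bone+\ii sNw)\,\dd s\\
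&\phantom{:}=2c_i-b_{i,i}+\ii c_iNw_i+\int\Bigl(1\land z_i-z_i\ee^{-|z|}\int_0^1\ee^{-\ii sN\la w,z\ra}\dd s\Bigr)\mu_i(\dd z).
\end{align*}
The last integrand has non-negative real part, since $z_i\ee^{-|z|}\leq1\land z_i$. It has non-negative imaginary part, since $\int_0^1\sin(sx)\,\dd s\geq0$ for $x\geq0$. If $w_i>0$, it tends to $1\land z_i$ as $N\to\infty$. So (R2) and Fatou's lemma give $\Re h_{N,i}+\Im h_{N,i}\to\infty$ whenever $w_i>0$.

Apply Lemma \ref{Lem_bounded} to the space of constant fields supported in the support of $w$. We obtain fields $(0,x_N)\in\fg$ in this space with $x_N-wh_N$ bounded. For large $N$, the vector $\Re x_N+\Im x_N\in W$ is as required.
\proofend

\begin{Lem}\label{Lem_positive}
The space $W$ contains a strictly positive vector.
\end{Lem}

\noindent\textbf{Proof.}
Choose $a\in W\cap\RR_+^n$ with the largest support $S$, and suppose that $S\ne\{1,\ldots,n\}$. Since $S$ contains the observed types, (R3) shows that the non-negative numbers
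\[
b_i:=\sum_{j\in S}a_jb_{j,i},\qquad i\in\{1,\ldots,n\}\setminus S,
\]
are not all zero, whichever $a$ with support $S$ is chosen.

For $w\in W$, Lemma \ref{Lem_derivatives} (ii) gives $\partial_w\partial_a\Phi(\cdot+\theta a)\to(0,2caw)$ as $\theta\to\infty$. So $W$ is invariant under multiplication by $ca$, and $p(ca)a\in W$ for every real polynomial $p$. Let $S_1:=\{i\in S:c_i>0\}$. Choosing $p$ by interpolation, we may replace $a$ by a vector with the same support for which $c_ia_i=1$ on $S_1$. Then $a^\circ:=ca^2\in W$ is non-negative and has support $S_1$.

Write $\partial_a\Phi(\lambda+\theta a)=p_\theta+r_\theta(\lambda)$, where $p_\theta$ is the constant field with components $\partial_a\varphi_i(\bone+\theta a)$ for $i\in S$ and all other components zero. By Lemma \ref{Lem_derivatives} (ii), $r_\theta$ converges locally uniformly. The $i$-th component of the limit is $2c_ia_i(\lambda_i-1)$ for $i\in S$, it is $-b_i$ for $i\in\{1,\ldots,n\}\setminus S$, and it is a real constant for $i=0$. By Lemma \ref{Lem_bounded}, we can subtract from $p_\theta$ real constant fields in $\fg$, supported in $S$, so that the difference stays bounded. Passing to a subsequence, we find $\eta\in\fg$ and $m\in\RR^{n+1}$ with
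\[
\eta_i(\lambda)=2\lambda_i+m_i\quad(i\in S_1),\qquad
\eta_i(\lambda)=m_i\quad(i\in\{0,\ldots,n\}\setminus S_1),
\]
where $m_i=-b_i$ for $i\in\{1,\ldots,n\}\setminus S$.

Fix $\zeta=(\gamma,\lambda)\in\CC\times H$. Follow the field $-\ii(\eta-2\theta(0,a^\circ))\in\fg$ from $\zeta+\theta(0,a^\circ)$ during the time interval $[0,\pi]$. For $i\in S_1$, the $i$-th coordinate at time $t$ is
\[
\theta a^\circ_i-\tfrac12m_i+\ee^{-2\ii t}\bigl(\lambda_i+\tfrac12m_i\bigr).
\]
It makes one full turn, and it stays in the right half-plane if $\theta$ is large. Each of the other coordinates is shifted by $-\ii tm_i$. So the curve stays in $\CC\times H$ and ends at $\zeta+\theta(0,a^\circ)-\ii\pi\widehat m$, where $\widehat m$ is $m$ with its entries in $S_1$ replaced by $0$. By \eqref{curves}, and since the translation by $\theta(0,a^\circ)$ is a symmetry, $\zeta\in Z$ is equivalent to $\zeta-\ii\pi\widehat m\in Z$.

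It follows that the translation by $\ii(w_0,w):=\ii(K(0,a)-\pi\widehat m)$ is a symmetry for every $K\in\RR$. For large $K$, the vector $w$ is positive on $S$, while $w_i=\pi b_i$ outside $S$. Lemma \ref{Lem_imaginary} now contradicts the maximality of $S$.
\proofend

\begin{Lem}\label{Lem_Riccati}
The algebra $\fg$ contains a field $Q(\lambda)=(0,q\lambda^2)+\ell(\lambda)$, where $q\in\Omega$ and $\ell$ is affine with real coefficients.
\end{Lem}

\noindent\textbf{Proof.}
Take $a\in W$ with $a\geq\bone$, and put $\xi_T(\lambda):=\int_0^T\Phi(\lambda+\theta a)\,\dd\theta\in\fg$. By \eqref{second}, for $i,j,k\geq1$,
\[
\partial_j\partial_k\xi_{T,i}(\lambda)=2c_iT\delta_{i,j}\delta_{i,k}+\int\frac{z_jz_k}{\la a,z\ra}\,\ee^{-\la\lambda,z\ra}\bigl(1-\ee^{-T\la a,z\ra}\bigr)\,\mu_i(\dd z).
\]
Note that $z_k\leq\la a,z\ra$. Hence the following bounds hold on $\{\Re\lambda\geq\varepsilon\bone\}$, for all $T$. If $j\ne i$, the displayed derivative is bounded by $\int z_j\,\mu_i(\dd z)$. The third derivatives of $\xi_{T,i}$ are bounded by $\int|z|^2\ee^{-\varepsilon|z|}\mu_i(\dd z)$. The second derivatives of $\xi_{T,0}$ are bounded by $\int|z|\ee^{-\varepsilon|z|}(\nu+\nu')(\dd z)$.

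Taylor expansion at $\bone$ therefore writes $\xi_T$ as the sum of $(0,q_T\lambda^2)$, an affine field, and a remainder which is locally bounded uniformly in $T$. Here $q_{T,i}:=\frac12\partial_i^2\xi_{T,i}(\bone)$. Since
\[
0\leq\frac{z_i}{a_i}-\frac{z_i^2}{\la a,z\ra}\leq\sum_{j\ne i}a_jz_j
\]
and the right-hand side is $\mu_i$-integrable, (R2) and monotone convergence give $q_{T,i}\to\infty$ as $T\to\infty$. Apply Lemma \ref{Lem_bounded} to the space of all sums of an affine field and a field $(0,q\lambda^2)$ with $q\in\CC^n$. Then take $T$ large, and take real parts of the coefficients.
\proofend

\medskip
We can now verify (W1) and (W2). For $w,w'\in W$ we have $\partial_w\partial_{w'}Q=(0,2qww')\in\fg$. Hence $qW$ is a subalgebra of $\RR^n$. It contains a strictly positive vector, so (W1) holds and $1/q\in W$. Consequently
\[
\tfrac12\partial_{1/q}Q=(k_0,\lambda-k)\in\fg\qquad\text{for some }k_0\in\RR,\ k\in\RR^n .
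\]
The set $(k+W)\cap\Omega$ is non-empty. Let $x$ be any of its points. Then $(k_0,\lambda-x)\in\fg$. The backward flow of this field stays in $\CC\times H$, so the maps
\[
F_s(\gamma,\lambda):=\bigl(\gamma+k_0\log s,\ x+s(\lambda-x)\bigr),\qquad0<s\leq1,
\]
are symmetries. By \eqref{pullback}, $\fg$ contains
\[
sF_s^*\Phi=\bigl(-s\chi(x+s(\lambda-x)),\ \varphi(x+s(\lambda-x))\bigr),
\]
which tends to the constant field $(0,\varphi(x))$ as $s\downarrow0$. Thus $\varphi(x)\in W$ for all $x\in(k+W)\cap\Omega$, and this set is invariant under each $V_t$.

At this point we use (R1). By Lemma \ref{Lem_flow} (ii), $V_t(x)\to0$ as $t\to\infty$. Hence $0\in k+W$, that is, $k+W=W$. So $W\cap\Omega$ is invariant under each $V_t$, and by continuity so is its closure $W\cap\RR_+^n$. In particular, $\lambda\in W$ for every reachable $(\gamma,\lambda)$.

Pick $(\gamma_*,\lambda_*)\in R$. By \eqref{curves}, applied to constant fields, $\{\gamma_*\}\times(W\cap\Omega)\subset Z$. By \eqref{output}, $\ee^{-\gamma}L-L'\in I$. Hence $\ee^{-\gamma_*}L=L'$ on $W\cap\Omega$, and letting $\lambda\to0$ gives $\gamma_*=0$. Finally, for $\lambda\in W\cap\Omega$, the integral curve $(\Xi_t(\lambda),V_t(\lambda))$ of $-\Phi$ lies in $Z$. Therefore
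\[
\ee^{-\Xi_t(\lambda)}L(V_t(\lambda))=L'(V_t(\lambda))=L(V_t(\lambda))>0,
\]
and $\Xi_t(\lambda)=0$. This proves (W2) and the theorem.
\proofend

\section{Proof of Theorem \ref{main_discrete}}\label{Proof_discrete}

We use the reduction of Section \ref{Proof_main} with $\TT=\ZZ_+$. Assume \eqref{output}, write $V:=V_1$, and fix $a\in\cC\cap\Omega$. By a \emph{word} we mean a finite composition of $V$ and translations by elements of $\cC$. Each word is continuous on $\RR_+^n$, and it maps $\Omega$ into $\Omega$ analytically, with invertible derivative.

Now let $R$ be the set of points $F(0)\in\Omega$, where $F$ is a word. Let $I$ be the set of real analytic functions on $\Omega$ that vanish on $R$, and let $Z\subset\Omega$ be their common zero set. For each word $F$ and $f\in I$ we have $f\circ F\in I$, so $F(Z)\subset Z$.

\begin{Lem}
The set $Z$ is a closed analytic submanifold of $\Omega$, all of whose components have the same dimension.
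\end{Lem}

\noindent\textbf{Proof.}
Let $r(\lambda)$ be the dimension of the space $\{\nabla f(\lambda):f\in I\}$. The function $r$ is lower semicontinuous, and $r(\lambda)\geq r(F(\lambda))$ for each word $F$. Let $r_*$ be the maximum of $r$ on $R$, attained at $F_*(0)$, say. The minors of order $r_*+1$ formed from gradients of elements of $I$ vanish on $R$. So they belong to $I$, and $r\leq r_*$ on $Z$. On the other hand, for $\lambda\in Z$ we have $F_*(V^k(\lambda))\to F_*(0)$ by Lemma \ref{Lem_flow} (ii). Hence $r(\lambda)\geq r(F_*(V^k(\lambda)))\geq r_*$ for large $k$. Thus $r=r_*$ on $Z$.

Near a point $\lambda\in Z$, choose analytic coordinates $(f_1,\ldots,f_{r_*},y)$ with all $f_i\in I$. For $f\in I$, each derivative $\partial f/\partial y_j$ is a combination, with analytic coefficients, of the minors of order $r_*+1$ of $(\nabla f_1,\ldots,\nabla f_{r_*},\nabla f)$. So the ideal of germs at $\lambda$ generated by $I$ is invariant under each $\partial/\partial y_j$. All $y$-derivatives of $f$ therefore vanish at $\lambda$. Hence $Z$ coincides with $\{f_1=\cdots=f_{r_*}=0\}$ near $\lambda$.
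\proofend

\medskip
Next we show that $Z$ is flat. Fix $\lambda\in Z$, let $T$ be the tangent space of $Z$ at $\lambda$, and put $J:=DV(\lambda+\theta a)$. By Proposition \ref{Pro_infinity}, the points $V(\lambda+\theta a)\in Z$ converge, as $\theta\to\infty$, to a point $p\in\Omega$ which does not depend on $\lambda$. Thus $p\in Z$. The tangent space of $Z$ at $V(\lambda+\theta a)$ is $JT$.

Take any smooth curve in $Z$ through $\lambda$, with velocity $w\in T$ and acceleration $\widetilde w$ at that point. Its image under $V(\cdot+\theta a)$ is a curve in $Z$ with velocity $Jw$ and acceleration $J\widetilde w+D^2V(\lambda+\theta a)[w,w]$. The second fundamental form of $Z$ is bounded near $p$. So, for large $\theta$, the latter acceleration is within distance $C\|Jw\|^2$ of $JT$, and
\[
\dist\bigl(\widetilde w+J^{-1}D^2V(\lambda+\theta a)[w,w],\ T\bigr)\leq C\|J^{-1}\|\,\|J\|^2\|w\|^2 .
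\]
By Proposition \ref{Pro_infinity}, this yields
\[
\dist\Bigl(\widetilde w-\frac\alpha\theta\,\frac{w^2}{a},\ T\Bigr)=o(1/\theta)\qquad\text{as }\theta\to\infty .
\]
It follows first that $\widetilde w\in T$, and then that $w^2/a\in T$.

The first conclusion says that the second fundamental form of $Z$ vanishes. So the component $Z_0$ of $Z$ containing $p$ is an open subset of an affine space $p+W$. It is also closed in $\Omega$, hence $Z_0=(p+W)\cap\Omega$. By connectedness, $p+\cC\subset Z_0$, so $\cC\subset W$. The connected set $V(Z_0)\subset Z$ contains points arbitrarily close to $p$, so $V(Z_0)\subset Z_0$. Since $V^k(p)\to0$, we get $Z_0=W\cap\Omega$. The second conclusion says that $W/a$ is closed under squares. It is thus a subalgebra containing $\bone$, and (W1) holds.

Let $g:=\log L-\log L'$. By \eqref{output}, $\gamma=g(\lambda)$ for every reachable $(\gamma,\lambda)$. Hence, for each $\theta\in\RR_+$, the identity
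\begin{equation}\label{cocycle}
g(\lambda)=g(V(\lambda+\theta a))-\Xi_1(\lambda+\theta a)
\end{equation}
holds on $R$. Both sides are analytic, so it holds on $Z\supset W\cap\Omega$. Differentiate it in a direction $w\in W$. The gradient of $g$ is bounded near $p$. The gradient of $\chi$ is bounded along $V_t(\lambda+\theta a)\geq V_t(\lambda)$, $t\in[0,1]$, by Lemma \ref{Lem_derivatives} (i). So Proposition \ref{Pro_infinity} gives
\[
|\partial_wg(\lambda)|\leq C\Bigl(\|DV(\lambda+\theta a)\|+\int_0^1\|DV_t(\lambda+\theta a)\|\,\dd t\Bigr)\to0\qquad\text{as }\theta\to\infty .
\]
Thus $g$ is constant on $W\cap\Omega$, and the constant is $g(0)=0$. By \eqref{cocycle} with $\theta=0$, also $\Xi_1=0$ there. Iteration gives (W2) for $\TT=\ZZ_+$, and (i) is proved.

For (ii) we show that the same space $W$ satisfies (W2) with $\TT=\RR_+$. Now $\varphi$, $\chi$, $V$ and $\Xi_1$ are analytic in a neighbourhood of $0$. By analytic continuation, $V(\lambda)\in W$ and $\Xi_1(\lambda)=0$ for all $\lambda\in W$ near $0$. Fix $K\in\NN$, and consider the finite-dimensional space of Taylor polynomials of order $K$ at $0$. Since $\varphi(0)=0$, the operator $\cL f:=-\la\varphi,\nabla f\ra$ acts on this space, and $\ee^{t\cL}f=f\circ V_t$. The eigenvalues of $\cL$ are sums of eigenvalues of $\tB$, hence real. Therefore $\cL$ is a polynomial in $\ee^{\cL}$, and $M:=\int_0^1\ee^{s\cL}\dd s$ has an inverse which is a polynomial in $\cL$.

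The subspace of polynomials vanishing on $W$ is invariant under $\ee^{\cL}$, hence under $\cL$ and $M^{-1}$. Apply $\cL$ to the linear forms vanishing on $W$, and apply $M^{-1}$ to $\Xi_1=M\chi$. Since $K$ is arbitrary, analyticity gives $\varphi(\lambda)\in W$ and $\chi(\lambda)=0$ for all $\lambda\in W\cap\Omega$. This implies (W2) for $\TT=\RR_+$.
\proofend

\appendix
\vspace*{8mm}
\noindent{\bf\Large Appendices}

\section{On branching mechanisms}\label{App_flow}

For $\Re\lambda\in\RR_{++}^d$, differentiation under the integral sign gives
\begin{align}
\partial_j\varphi_i(\lambda)&=-b_{j,i}-\int z_j\ee^{-\la\lambda,z\ra}\mu_i(\dd z)\quad(j\ne i),\qquad
\partial_j\psi(\lambda)=\beta_j+\int z_j\ee^{-\la\lambda,z\ra}\nu(\dd z),\label{first}\\
\partial_j\partial_k\varphi_i(\lambda)&=2c_i\delta_{i,j}\delta_{i,k}+\int z_jz_k\ee^{-\la\lambda,z\ra}\mu_i(\dd z).\label{second}
\end{align}
These formulas, admissibility and dominated convergence yield the first lemma.

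\begin{Lem}\label{Lem_derivatives}
\textup{(i)} For each $\varepsilon>0$, the derivatives in \eqref{first} and \eqref{second} are bounded on $\{\Re\lambda\geq\varepsilon\bone\}$.

\textup{(ii)} Let $a\in\RR_+^d$. As $\theta\to\infty$, uniformly on the same sets,
\[
\partial_k\partial_a\varphi(\lambda+\theta a)\to2c_ka_ke_k,\qquad
\partial_k\partial_a\psi(\lambda+\theta a)\to0,\qquad
\partial_a\psi(\lambda+\theta a)\to\la\beta,a\ra,
\]
and $\partial_a\varphi_i(\lambda+\theta a)\to-\sum_ja_jb_{j,i}$ whenever $a_i=0$.
\end{Lem}

By \eqref{first}, $\partial_j\varphi_i\leq0$ on $\RR_{++}^d$ for $j\ne i$. So the equation for $V_t$ is cooperative, and its solutions can be compared with subsolutions and supersolutions.

\begin{Lem}\label{Lem_flow}
Let $\lambda\in\RR_+^d$.

\textup{(i)} If $\lambda_i>0$, or if $\lambda_jb_{j,i}>0$ for some $j\ne i$, then $V_{t,i}(\lambda)>0$ for all $t>0$. In particular, $V_t$ maps $\RR_{++}^d$ into itself, analytically and with invertible derivative.

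\textup{(ii)} Under \textup{(R2)}, $\varphi_i(\theta\bone)/\theta\to\infty$ as $\theta\to\infty$ for each $i$. Under \textup{(R1)} and \textup{(R2)}, $V_t(\lambda)\to0$ as $t\to\infty$.
\end{Lem}

\noindent\textbf{Proof.}
By \eqref{first} and convexity, on bounded subsets of $\RR_+^d$ we have
\[
\varphi_i(\lambda)\leq\varphi_i(\lambda_ie_i)-\sum_{j\ne i}b_{j,i}\lambda_j\leq C\lambda_i-\sum_{j\ne i}b_{j,i}\lambda_j .
\]
This gives the positivity in (i). The rest of (i) holds for the flow of any analytic vector field.

By \eqref{phi_tilde},
\[
\frac{\varphi_i(\theta\bone)}\theta=c_i\theta-(\tB^\top\bone)_i+\int\frac{\ee^{-\theta|z|}-1+\theta|z|}\theta\,\mu_i(\dd z).
\]
The integrand increases to $|z|$, which proves the first claim of (ii). For large $\theta$ we thus have $V_t(\theta\bone)\leq\theta\bone$ for small $t$. By monotonicity and the semigroup property, $V_t(\theta\bone)$ decreases in $t$ to some $w\in\RR_+^d$, and $\varphi(w)=0$. By \eqref{phi_tilde} and (R2), $(\tB^\top w)_i\geq0$ for all $i$, with strict inequality if $w_i>0$. If $w\ne0$, then $\tB^\top w\geq\varepsilon w$ for some $\varepsilon>0$. Hence $\ee^{t\tB^\top}w\geq\ee^{\varepsilon t}w$, contrary to (R1). So $w=0$, and monotonicity in $\lambda$ completes the proof.
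\proofend

\section{The Riccati flow near infinity}\label{App_infinity}

\begin{Pro}\label{Pro_infinity}
Let $\varphi$ satisfy \eqref{stable}. There is $p\in\RR_{++}^d$ with the following property. For $a,\lambda\in\RR_{++}^d$ put $J_t:=DV_t(\lambda+\theta a)$. Then, as $\theta\to\infty$,
\[
V_1(\lambda+\theta a)\to p,\qquad\|J_1\|+\int_0^1\|J_t\|\,\dd t\to0,\qquad\theta\,\|J_1^{-1}\|\,\|J_1\|^2\to0,
\]
and $\theta J_1^{-1}D^2V_1(\lambda+\theta a)[w,w]\to-\alpha w^2/a$ for each $w\in\RR^d$.
\end{Pro}

\noindent\textbf{Proof.}
Put $\varphi^{(x)}(y):=x^{-\alpha}\varphi(xy)$. We claim that, as $x\to\infty$,
\begin{equation}\label{C2}
\varphi^{(x)}(y)\to\kappa y^\alpha\qquad\text{in $C^2$ on compact subsets of $\RR_{++}^d$.}
\end{equation}
For $j\ne i$, the derivative $\partial_j\varphi_i$ is bounded on $\RR_+^d$, and $|\partial_j\partial_k\varphi_i(\lambda)|\leq C/\lambda_k$. Together with \eqref{stable}, this gives pointwise convergence, and it takes care of all derivatives of $\varphi^{(x)}_i$ involving an index $j\ne i$. In the variable $y_i$, the function $\varphi_i^{(x)}$ is convex and $\partial_i\varphi_i^{(x)}$ is concave. So pointwise convergence passes to $\partial_i\varphi_i^{(x)}$, and then to $\partial_i^2\varphi_i^{(x)}$. These two functions are monotone in each variable and have continuous limits, so their convergence is locally uniform. This proves \eqref{C2}.

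Write
\[
\sigma:=\frac1{\alpha-1}\geq1,\qquad\varepsilon:=\theta^{1-\alpha},\qquad\tau:=t+\varepsilon,\qquad
\lambda(t):=V_t(\lambda+\theta a),\qquad y^*:=(\sigma/\kappa)^\sigma .
\]
Note that $\varepsilon^\sigma=1/\theta$ and $\alpha\sigma=\sigma+1$. A function $U(t)=(t+h)^{-\sigma}y$ satisfies
\[
\dot U+\varphi(U)=(t+h)^{-\sigma-1}\bigl(\varphi^{(x)}(y)-\sigma y\bigr),\qquad x=(t+h)^{-\sigma}.
\]
Let $\eta\in(0,1)$. By \eqref{C2}, as long as $t+h$ is small, $U$ is a strict supersolution for $y=(1+\eta)y^*$ and a strict subsolution for $y=(1-\eta)y^*$. Choose $K_\eta$ so large that the inequalities below hold strictly at $t=0$ for all large $\theta$. Comparison gives $t_\eta>0$ such that, for all large $\theta$,
\begin{equation}\label{sandwich}
(1-\eta)(t+K_\eta\varepsilon)^{-\sigma}y^*\leq\lambda(t)\leq(1+\eta)(t+\varepsilon/K_\eta)^{-\sigma}y^*,\qquad0\leq t\leq t_\eta .
\end{equation}
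Take $\eta=1/2$ and use the monotonicity of the flow after time $t_\eta$. We see that $\tau^\sigma\lambda(t)$ stays in a fixed compact subset of $\RR_{++}^d$ for $t\in[0,1]$ and large $\theta$. In particular, the increasing limit $p:=\lim_{x\to\infty}V_1(x\bone)$ is finite, and $\lambda(1)\to p$ by monotonicity.

With $x=\tau^{-\sigma}$ we have
\[
\tau D\varphi(\lambda(t))=D\varphi^{(x)}(\tau^\sigma\lambda(t)),\qquad
\tau^{1-\sigma}D^2\varphi(\lambda(t))=D^2\varphi^{(x)}(\tau^\sigma\lambda(t)).
\]
So both expressions are bounded on $[0,1]$, uniformly in large $\theta$. The derivative of $y\mapsto\kappa y^\alpha$ at $y^*$ is $(\sigma+1)I_d$. By \eqref{C2} and \eqref{sandwich} with small $\eta$, there are therefore constants $K_*,t_*>0$ such that, for large $\theta$,
\[
\|\tau D\varphi(\lambda(t))-(\sigma+1)I_d\|\leq\tfrac16,\qquad K_*\varepsilon\leq t\leq t_* .
\]
The integral of $1/\tau$ over the rest of $[0,1]$ is bounded in $\theta$. Since $\dot J_t=-D\varphi(\lambda(t))J_t$, Gronwall's inequality for $(\tau/\varepsilon)^{\sigma+1}J_t$ and for its inverse gives
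\[
\|J_t\|\leq C(\tau/\varepsilon)^{-\sigma-5/6},\qquad\|J_t^{-1}\|\leq C(\tau/\varepsilon)^{\sigma+7/6},\qquad t\in[0,1].
\]
Hence $\|J_1\|+\int_0^1\|J_t\|\,\dd t=O(\varepsilon)$ and $\|J_t^{-1}\|\,\|J_t\|^2\leq C(\tau/\varepsilon)^{-\sigma-1/2}$. In particular, $\theta\|J_1^{-1}\|\,\|J_1\|^2=O(\varepsilon^{1/2})$.

It remains to study
\[
\Gamma_t:=\theta J_t^{-1}D^2V_t(\lambda+\theta a)[w,w]=-\theta\int_0^tJ_s^{-1}D^2\varphi(\lambda(s))[J_sw,J_sw]\,\dd s .
\]
By the bounds above, for each $K\geq1$ and all large $\theta$,
\begin{equation}\label{tail}
\|\Gamma_1-\Gamma_{K\varepsilon}\|\leq C\theta\int_{K\varepsilon}^1\tau^{\sigma-1}(\tau/\varepsilon)^{-\sigma-1/2}\,\dd t\leq CK^{-1/2},
\end{equation}
where $C$ does not depend on $K$. The map $y\mapsto\theta^{-1}V_{K\varepsilon}(\theta y)$ is the time $K$ map of the vector field $-\varphi^{(\theta)}$. By \eqref{C2}, it converges in $C^2$ near $y=a$ to the map with components
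\[
f_i(y_i):=\bigl(y_i^{1-\alpha}+(\alpha-1)\kappa_iK\bigr)^{-\sigma},\qquad\text{for which}\quad f_i'(y_i)=\bigl(f_i(y_i)/y_i\bigr)^\alpha .
\]
Therefore, as $\theta\to\infty$,
\[
(\Gamma_{K\varepsilon})_i\to\frac{f_i''(a_i)}{f_i'(a_i)}\,w_i^2=\alpha\Bigl(\frac{f_i(a_i)^{\alpha-1}}{a_i^\alpha}-\frac1{a_i}\Bigr)w_i^2 .
\]
The right-hand side tends to $-\alpha w_i^2/a_i$ as $K\to\infty$. Together with \eqref{tail}, this completes the proof.
\proofend

\section{Returns to the origin}\label{App_return}

We use two results of Barczy et al.~\cite[Section 4]{BarLiPap3}; they are also recalled in \cite[Section 6 and Appendix B]{BarPap}. If the jump measures integrate $|z|^4$, then
\begin{equation}\label{variance}
\var_x(X_t)=\var_0(X_t)+\sum_{k=1}^d\int_0^t\bigl(\ee^{(t-s)\tB}x\bigr)_k\,\ee^{s\tB}C_k\ee^{s\tB^\top}\dd s ,
\end{equation}
and, for fixed $t$, the fourth central moments of the coordinates of $X_t$ given $X_0=x$ are polynomials in $x$ of degree at most $2$.

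\begin{Pro}\label{Pro_return}
Let $X$ be an irreducible CBI process satisfying \textup{(R2)} and one of the conditions \textup{(a)} and \textup{(b)} of Section \ref{section_results}. Then $\liminf_{k\to\infty}|X_k|=0$ almost surely.
\end{Pro}

\noindent\textbf{Proof.}
By conditioning we may assume that $X_0$ is deterministic. We show first that $\liminf_k|X_k|<\infty$ almost surely. Under (a), $\EE|X_k|$ is bounded by \eqref{mean}, and Fatou's lemma applies.

Under (b) we use Lamperti's method \cite{Lam}. Put $h(x):=\la v,x\ra$, and choose $\varepsilon\in(0,1)$ with $2\la v,\tbeta\ra<(1-\varepsilon)^2\la\oC v,v\ra$. By the Perron--Frobenius theorem, $\ee^{t\tB}\to uv^\top$ as $t\to\infty$. So \eqref{mean} and \eqref{variance} give $N\in\NN$ such that $\Delta:=h(X_N)-h(X_0)$ satisfies
\[
\EE_x\Delta=N\la v,\tbeta\ra,\qquad\EE_x\Delta^2\geq(1-\varepsilon)N\la\oC v,v\ra h(x),\qquad x\in\RR_+^d .
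\]
Moreover, $\EE_x|\Delta|^3\leq C(1+h(x))^{3/2}$ by the result on fourth moments. For $y\geq-1$ we have $(1+y)^\varepsilon\leq1+\varepsilon y-\frac12\varepsilon(1-\varepsilon)y^2+|y|^3$. Hence
\[
\EE_xh(X_N)^\varepsilon-h(x)^\varepsilon\leq\varepsilon Nh(x)^{\varepsilon-1}\Bigl(\la v,\tbeta\ra-\tfrac12(1-\varepsilon)^2\la\oC v,v\ra+O(h(x)^{-1/2})\Bigr),
\]
which is negative outside a compact set. Started at any index and stopped on entering this set, $(h(X_{kN})^\varepsilon)_k$ is a non-negative supermartingale, and so it has a finite limit. Therefore $\liminf_k|X_k|<\infty$ almost surely.

By Lemma \ref{Lem_flow} (ii), for each $M>0$ there is $C_M$ with $\varphi(x\bone)\geq M(x-C_M)\bone$ for all $x\geq0$. Comparison gives $V_t(\theta\bone)\leq(\theta\ee^{-Mt}+C_M)\bone$. Since $\psi(\lambda)\leq C(1+|\lambda|)$ and $M$ is arbitrary, \eqref{Laplace} yields $\EE_x\ee^{-\theta|X_1|}=\ee^{-o(\theta)}$ as $\theta\to\infty$, uniformly for $x$ in bounded sets. For every $\eta>0$,
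\[
\PP_x(|X_1|\leq\eta)\geq\EE_x\ee^{-\theta|X_1|}-\ee^{-\theta\eta}.
\]
Taking $\theta$ large, we see that this probability is bounded away from $0$ on bounded sets. The conditional Borel--Cantelli lemma now shows that, almost surely, $|X_k|\leq\eta$ for infinitely many $k$.
\proofend

\begin{thebibliography}{99}

\bibitem{BalManWan}
Baldassarri, S., Mandjes, M. and Wang, J. (2026). Parameter inference for partially observed branching processes. arXiv:2607.08157.

\bibitem{BarKorPap}
Barczy, M., K\"ormendi, K. and Pap, G. (2015). Statistical inference for 2-type doubly symmetric critical irreducible continuous state and continuous time branching processes with immigration. \emph{J. Multivariate Anal.} \textbf{139}, 92--123.

\bibitem{BarLiPap2}
Barczy, M., Li, Z. and Pap, G. (2015). Stochastic differential equation with jumps for multi-type continuous state and continuous time branching processes with immigration. \emph{ALEA Lat. Am. J. Probab. Math. Stat.} \textbf{12}, 129--169.

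\bibitem{BarLiPap3}
Barczy, M., Li, Z. and Pap, G. (2016). Moment formulas for multitype continuous state and continuous time branching process with immigration. \emph{J. Theoret. Probab.} \textbf{29}, 958--995.

\bibitem{BarPap}
Barczy, M. and Pap, G. (2016). Asymptotic behavior of critical, irreducible multi-type continuous state and continuous time branching processes with immigration. \emph{Stoch. Dyn.} \textbf{16}, 1650008.

\bibitem{Bel}
Belomestny, D. (2011). Spectral estimation of the L\'evy density in partially observed affine models. \emph{Stochastic Process. Appl.} \textbf{121}, 1217--1244.

\bibitem{BlaKoo}
Blackwell, D. and Koopmans, L. (1957). On the identifiability problem for functions of finite Markov chains. \emph{Ann. Math. Statist.} \textbf{28}, 1011--1015.

\bibitem{CheHyr}
Chen, R. and Hyrien, O. (2014). On classes of equivalence and identifiability of age-dependent branching processes. \emph{Adv. in Appl. Probab.} \textbf{46}, 704--718.

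\bibitem{ColGolJon}
Collin-Dufresne, P., Goldstein, R. S. and Jones, C. S. (2008). Identification of maximal affine term structure models. \emph{J. Finance} \textbf{63}, 743--795.

\bibitem{DraAllRho}
Dragomir, D., Allman, E. S. and Rhodes, J. A. (2022). Parameter identifiability of a multitype pure-birth model of speciation. arXiv:2206.09057.

\bibitem{DufFilSch}
Duffie, D., Filipovi\'c, D. and Schachermayer, W. (2003). Affine processes and applications in finance. \emph{Ann. Appl. Probab.} \textbf{13}, 984--1053.

\bibitem{FilLarSta}
Filipovi\'c, D., Larsson, M. and Statti, F. (2018). Unspanned stochastic volatility in the multi-factor CIR model. arXiv:1705.02789.

\bibitem{HuaMaZhu}
Huang, J., Ma, C. and Zhu, C. (2011). Estimation for discretely observed continuous state branching processes with immigration. \emph{Statist. Probab. Lett.} \textbf{81}, 1104--1111.

\bibitem{JurKup}
Jurdjevic, V. and Kupka, I. (1985). Polynomial control systems. \emph{Math. Ann.} \textbf{272}, 361--368.

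\bibitem{Lam}
Lamperti, J. (1960). Criteria for the recurrence or transience of stochastic process. I. \emph{J. Math. Anal. Appl.} \textbf{1}, 314--330.

\bibitem{LarDavGar}
Lar\'edo, C., David, O. and Garnier, A. (2009). Inference for partially observed multitype branching processes and ecological applications. arXiv:0902.4520.

\bibitem{Lar}
Larget, B. (1998). A canonical representation for aggregated Markov processes. \emph{J. Appl. Probab.} \textbf{35}, 313--324.

\bibitem{Loc}
Lockhart, R. (1982). On the non-existence of consistent estimates in Galton--Watson processes. \emph{J. Appl. Probab.} \textbf{19}, 842--846.

\bibitem{Sus}
Sussmann, H. J. (1977). Existence and uniqueness of minimal realizations of nonlinear systems. \emph{Math. Systems Theory} \textbf{10}, 263--284.

\bibitem{Win}
Winnicki, J. (1991). Estimation of the variances in the branching process with immigration. \emph{Probab. Theory Related Fields} \textbf{88}, 77--106.

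\end{thebibliography}

\end{document}
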